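\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}

\begin{document}

\title{\textbf{Interacting clocks and the optimal strong error for\\ Piecewise Deterministic (Markov) Processes.\\ Application to Multilevel Monte Carlo.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The known mean square error of the Euler scheme with step $h$ for a Piecewise Deterministic Process (PDP) is of order $h$. We first construct a coupling under which, with probability one, the scheme visits the same discrete states as the process, while the errors on the jump times and on the continuous component are at most $Ce^{\kappa T}h$ on $[0,T]$. The constants are deterministic, so the mean square error of the continuous component is of order $h^2$. We assume that each transition rate is either identically zero or bounded below. We then show that for finitely many states such a coupling exists for all vector fields if and only if each rate vanishes either everywhere or nowhere. Without this condition the order $h$ cannot be improved in general, whatever the coupling. Finally we obtain unbiased multilevel estimators without likelihood ratios, and a bound for the stochastic Morris--Lecar model which is uniform in the number of ion channels.
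\end{abstract}

\section{Introduction}

This paper determines the strong order of numerical schemes for PDPs whose flow has to be approximated. These processes go back to Davis \cite{Davis}. A PDP $x_t=(\theta(t),\nu(t))$ has a discrete component, which jumps at rates depending on $\nu$, and a continuous component, which follows a flow selected by $\theta$. When the flows solve ordinary differential equations it is a Piecewise Deterministic Markov Process (PDMP). Neuron models with random ion channels are a standard example. The strong error matters because it governs the cost of the Multilevel Monte Carlo (MLMC) method \cite{Giles}.

\bigskip\noindent
Lemaire, Thieullen and Thomas \cite{LTT} build a PDP and its Euler scheme $(\ov x_t)$ by thinning the same Poisson process. For finitely many states and bounded Lipschitz rates, their Theorem 3.1 states that
\begin{equation}\label{old}
\E\big[|F(\ov x_T)-F(x_T)|^2\big]\le V_1h+V_2h^2
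\end{equation}
for bounded Lipschitz $F$. The term $V_1h$ comes from an event of probability $O(h)$ on which the two processes make different jumps and then separate. Following Xia and Giles \cite{XG}, they also reach the order $h^2$ for auxiliary processes multiplied by likelihood ratios.

Other results have the same limitation. Riedler \cite{Riedler} proves that a method of order $p$ converges almost surely with order $p$, but only for $h$ below a random threshold. Bertazzi, Bierkens and Dobson \cite{BBD} obtain the order $p$ in the Wasserstein distance $W_1$ for a much larger class of PDMPs, which does not give a mean square error of order $h^{2p}$. Peralta \cite{Peralta} treats hybrid equations with memory by bounding the probability of a separation.

\bigskip\noindent
We show that separation can be ruled out. Assume that each transition rate is identically zero or bounded below. We construct the process and all its schemes from the same random variables, without changing their laws, so that
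\begin{equation}\label{new}
\sup_{t\le T}|\ov\nu(t)-\nu(t)|\le Ce^{\kappa T}h\qquad\text{almost surely},
\end{equation}
with deterministic $C$ and $\kappa$ (Theorem \ref{main}). Up to times of order $\log(1/h)$ the two processes also visit the same states in the same order. For a scheme whose defect is of order $p$, $h$ is replaced by $h^p$. Thus the error is that of the underlying ODE solver in the distance $W_\infty$, hence in every $L^r$. In particular the term $V_1h$ disappears from \eqref{old} when $F$ depends only on $\nu$.

It is natural to ask whether $V_1h$ can be removed under the sole hypotheses of \cite{LTT}. It cannot. In general it is unavoidable under \emph{every} coupling if $F$ depends on $\theta$, or if the rates may vanish. Even for positive rates and $F=F(\nu)$, it is unavoidable under the couplings used in \cite{LTT,Riedler} (Theorem \ref{lower}). Moreover our positivity condition is, after localisation, necessary as well as sufficient for the jumps to be matched (Theorem \ref{iff}). For $F$ depending on $\theta$ we recover the order $h^2$ by subtracting a martingale (Theorem \ref{comp}).

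\bigskip\noindent
The construction modifies Gillespie's first reaction method \cite{Gillespie}, in which one exponential clock runs down for each possible transition. Two independent clocks may ring almost together, and a small perturbation then changes the winner. We let the clocks interact. Each one runs at a speed proportional to the smallest of the others, and what it loses is handed over to them. The law of the winner and of the ringing time is unchanged, but near ties no longer occur.

The closest idea that we know of is due to Glasserman \cite{Glasserman}. In order to obtain unbiased pathwise derivatives, he gives a special construction of Markov chains which satisfy a structural condition. Here the shape of the transition graph is unrestricted. For diffusions, the idea of improving a strong rate by changing the coupling appears in \cite{AJK}.

\bigskip\noindent
As an application we obtain unbiased multilevel estimators of complexity $O(\epsilon^{-2})$ at precision $\epsilon$. The weighted estimator of \cite{LTT} already has this complexity for terminal values. Ours need no weights and cover path-dependent functionals. The general constant $\kappa$ grows with the jump rates and can be large. For the Morris--Lecar model we therefore give a second argument, whose constants do not depend on the number of channels. We do not address the weak error expansion of \cite{LTT}, and we report no simulations.

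\bigskip\noindent
Section \ref{sec2} contains the construction. The strong error estimates are proved in Section \ref{sec3} and their optimality in Section \ref{sec4}. Section \ref{sec5} gives the applications.

\section{Piecewise Deterministic Process by interacting clocks}\label{sec2}

\subsection{Setting}

Let $\Theta$ be finite or countable and $E=\Theta\times\R^d$. We are given measurable maps $\Phi_i:\R_+\times\R^d\to\R^d$ with $\Phi_i(0,\nu)=\nu$, and rates $q_{ij}:\R^d\to\R_+$ for $i,j\in\Theta$, the case $j=i$ being allowed. We assume that $\lambda(i,\nu):=\sum_jq_{ij}(\nu)>0$. In the notation of \cite{LTT}, $q_{ij}(\nu)=\lambda(i,\nu)Q((i,\nu),\{j\})$.

The PDP starts from a fixed point $(\theta_0,\nu_0)$ at time $T_0=0$. Its jump times are $T_n$, and $x_t=(\theta_n,\Phi_{\theta_n}(t-T_n,\nu_n))$ on $[T_n,T_{n+1})$. Given the past at time $T_n$, with $\theta_n=i$, the law of $S_{n+1}=T_{n+1}-T_n$ and $\theta_{n+1}$ is
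\begin{equation}\label{law}
\Pb(S_{n+1}\in ds,\ \theta_{n+1}=j)=q_{ij}(\Phi_i(s,\nu_n))\,e^{-\int_0^s\lambda(i,\Phi_i(u,\nu_n))du}\,ds,
\end{equation}
and $\nu_{n+1}=\Phi_i(S_{n+1},\nu_n)$. We write $N_t$ for the number of jumps up to time $t$.

\begin{hyp}\label{Hlip}
We have $\lambda\le\lambda^*$ and $\sum_j|q_{ij}(\nu)-q_{ij}(\nu')|\le L_q|\nu-\nu'|$ for all $i,\nu,\nu'$.
\end{hyp}

\begin{hyp}\label{Hpos}
There is $q_*>0$ such that, for each $(i,j)$, either $q_{ij}\equiv0$ or $q_{ij}\ge q_*$.
\end{hyp}

\noindent
Each state then has at most $\lambda^*/q_*$ successors. Fix an integer $K\ge2$ which bounds their number. List the successors of $i$ as $\sigma_1(i),\dots,\sigma_K(i)$, with repetitions if necessary, and share each rate equally among the copies. This defines $a(i,\nu)\in\R^K$ with
\[
a_k(i,\nu)\ge a_*:=\min(1,q_*/K),\qquad |a(i,\nu)|_1\le\lambda^*,\qquad |a(i,\nu)-a(i,\nu')|_1\le L_q|\nu-\nu'|.
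\]
Here $|\cdot|_1$ is the $\ell^1$ norm on $\R^K$. The maximum norm is denoted by $\|\cdot\|$, and we set $A=K\lambda^*$.

\subsection{The clocks}

For $z\in\R^K$ put
\[
r_k(z)=\Big(\min_{l\ne k}z_l\Big)^+,\qquad \rho(z)=\max_kr_k(z).
\]
Thus $\rho(z)$ is the positive part of the second smallest coordinate. These functions are $1$-Lipschitz for $\|\cdot\|$. For $a\in\R^K$ define the vector field
\begin{equation}\label{V}
V_k(a,z)=\sum_{j\ne k}a_jr_j(z)-(K-1)\,a_kr_k(z),\qquad 1\le k\le K.
\end{equation}
It is linear in $a$ and satisfies
\begin{equation}\label{Vb}
\|V(a,z)\|\le K|a|_1\,\rho(z),\qquad \|V(a,z)-V(a,z')\|\le K|a|_1\|z-z'\|.
\end{equation}

Let $a:\R_+\to[a_*,\infty)^K$ be continuous with $|a(t)|_1\le\lambda^*$. The \emph{clock equation} is
\begin{equation}\label{clock}
\dot Z(t)=V(a(t),Z(t)).
\end{equation}
By \eqref{Vb} it has a global flow $\psi_t$ on $\R^K$. Since $r_j(z)\le z_k^+$ for $j\ne k$, every solution satisfies
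\begin{equation}\label{grow}
\dot Z_k\le AZ_k^+-a_*r_k(Z),\qquad\text{hence}\qquad Z_k^+(t)\le e^{A(t-s)}Z_k^+(s)\quad(s\le t).
\end{equation}
For $Z(0)$ in the orthant $\mathcal O=(0,\infty)^K$ we set
\[
m(t)=\min_kZ_k(t),\qquad S=\inf\{t:m(t)\le0\},\qquad \rho_0=\rho(Z(0)).
\]

\begin{lemma}\label{geom}
Let $Z(0)\in\mathcal O$.
\begin{enumerate}
\item[(a)] $\rho_0e^{-At}\le\rho(Z(t))\le\rho_0e^{At}$ for all $t\ge0$.
\item[(b)] $\dot m(t)\le Am^+(t)-a_*\rho_0e^{-At}$ for almost every $t$.
\item[(c)] If $S<\infty$, exactly one coordinate, denoted by $J$, vanishes at time $S$. We have $Z_J\le0$ on $[S,\infty)$, and $Z_l\ge\rho_0e^{-2AS}$ on $\R_+$ for all $l\ne J$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{geom}]
By \eqref{Vb}, $|\frac d{dt}\rho(Z)|\le A\rho(Z)$ almost everywhere, which gives (a). At almost every time, $\dot m=\dot Z_k$ for a smallest coordinate $k$, and for this index $r_k(Z)=\rho(Z)$. So (b) follows from \eqref{grow} and (a).

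By (a) the second smallest coordinate of $Z(S)$ is at least $\rho_0e^{-AS}$. Hence $J$ is unique and $Z_l(S)\ge\rho_0e^{-AS}$ for $l\ne J$. By \eqref{grow}, $Z_l\ge\rho_0e^{-2AS}$ on $[0,S]$ and $Z_J\le0$ on $[S,\infty)$. After time $S$ we therefore have $r_l(Z)=0$ for all $l\ne J$, so that $\dot Z_l=a_Jr_J(Z)\ge0$.
\end{proof}

\noindent
Let $\mu$ be the law on $\mathcal O$ of $K$ independent exponential variables of mean one. The next result says that the interaction does not affect the law of $(S,J)$.

\begin{proposition}\label{exact}
Let $Z(0)$ have law $\mu$ and let $\Lambda(t)=\int_0^t|a(s)|_1ds$. Then $S<\infty$ almost surely and
\[
\Pb(S\in ds,\ J=k)=a_k(s)e^{-\Lambda(s)}ds.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{exact}]
\textit{Step 1: the law of the clocks before $S$.}
Let $V^0$ be defined by \eqref{V} without the positive parts in the $r_k$. It is Lipschitz in $z$ and equals $V$ on $\mathcal O$. The function $\min_{l\ne j}z_l$ does not depend on $z_j$, and its partial derivatives sum to one almost everywhere. Hence $\operatorname{div}_zV^0(a,\cdot)=\sum_ja_j$ almost everywhere. By Liouville's theorem the flow of $V^0(a(t),\cdot)$ multiplies Lebesgue measure by $e^{\Lambda(t)}$. (Mollifying in $z$ does not change the divergence, and the mollified flows converge locally uniformly.)

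By \eqref{grow}, a solution of \eqref{clock} which is in $\mathcal O$ at time $t$ was in $\mathcal O$ at all earlier times. So $\psi_t$ maps $\{z\in\mathcal O:S>t\}$ bijectively onto $\mathcal O$, and on this set it coincides with the flow of $V^0$. Finally $\sum_kV_k=0$, so the density $e^{-\sum_kz_k}$ of $\mu$ is constant along these trajectories. A change of variables gives, for every $\mu$-integrable $g$,
\begin{equation}\label{qsd}
\E\big[g(Z(t))\mathbf 1_{S>t}\big]=e^{-\Lambda(t)}\int g\,d\mu .
\end{equation}
In particular $\Pb(S>t)=e^{-\Lambda(t)}\to0$.

\medskip\noindent\textit{Step 2: the law of the winner.}
We differentiate $e^{-nZ_k}$ up to time $t\wedge S$ and use \eqref{qsd}:
\[
\E\big[e^{-nZ_k(t\wedge S)}\big]-\frac1{n+1}
=\int_0^te^{-\Lambda(s)}\int ne^{-nz_k}\Big((K-1)a_k(s)r_k(z)-\sum_{j\ne k}a_j(s)r_j(z)\Big)\mu(dz)\,ds .
\]
Under $\mu$, $r_k$ is independent of $z_k$ and has mean $1/(K-1)$. The first term of the inner integral thus equals $a_k(s)\,n/(n+1)$. Since $r_j\le z_k$ for $j\neq k$, the second is at most $\lambda^*n/(n+1)^2$ in absolute value. Letting $n\to\infty$ we get $\Pb(S\le t,J=k)=\int_0^ta_k(s)e^{-\Lambda(s)}ds$.
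\end{proof}

\subsection{Construction and approximation of a PDP}\label{constr}

Let $(\xi_n)_{n\ge1}$ be independent with law $\mu$. Given $(T_n,\theta_n,\nu_n)$, solve \eqref{clock} with $Z(0)=\xi_{n+1}$ and $a(t)=a(\theta_n,\Phi_{\theta_n}(t,\nu_n))$. Then set
\[
T_{n+1}=T_n+S,\qquad \theta_{n+1}=\sigma_J(\theta_n),\qquad \nu_{n+1}=\Phi_{\theta_n}(S,\nu_n).
\]
By Proposition \ref{exact} the resulting process satisfies \eqref{law}.

We now allow errors both in the flow and in the clocks. Let $0\le\eta\le1$.

\begin{hyp}\label{Hflow}
The maps $\ov\Phi_i$ are measurable and $\ov\Phi_i(0,\nu)=\nu$. Both $\Phi_i$ and $\ov\Phi_i$ are $B$-Lipschitz in $t$, and
\[
|\Phi_i(t,\nu)-\ov\Phi_i(t,\nu')|\le e^{Lt}\big(|\nu-\nu'|+\eta t\big)\qquad\text{for all }i,t,\nu,\nu'.
\]
\end{hyp}

\begin{defi}\label{approx}
An \emph{$\eta$-approximation} of $(x_t)$ is a process $(\ov x_t)$ constructed as above, from the same initial point and the same $(\xi_n)$, with two changes. The flow is $\ov\Phi$. The clocks are locally Lipschitz curves $\ov Z:\R_+\to\R^K$ with $\ov Z(0)=\xi_{n+1}$ and
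\begin{equation}\label{defect}
\big\|\dot{\ov Z}(t)-V(\ov a(t),\ov Z(t))\big\|\le\eta\,\rho(\ov Z(t))\quad\text{a.e.},\qquad \ov a(t):=a\big(\ov\theta_n,\ov\Phi_{\ov\theta_n}(t,\ov\nu_n)\big).
\end{equation}
\end{defi}

\noindent
Such curves satisfy $\|\dot{\ov Z}\|\le(A+1)\rho(\ov Z)$. Hence $\rho(\ov Z)$ never vanishes, and the winner $\ov J$ is well defined when the exit time $\ov S$ from $\mathcal O$ is finite. If $\ov S=\infty$ there is no further jump. Moreover $\|\ov Z(t)-\xi_{n+1}\|\le\rho(\xi_{n+1})(e^{(A+1)t}-1)$, so that
\[
\ov S_{n+1}\ge\frac1{A+1}\log\Big(1+\frac{\min_k\xi_{n+1,k}}{\rho(\xi_{n+1})}\Big).
\]
These lower bounds are independent, identically distributed and positive. The number of jumps on $[0,T]$ of $(x_t)$ and of all its approximations is therefore bounded by one renewal counting variable $N^*_T$, which has moments of all orders.

\subsection{Application to a PDMP and its Euler scheme}

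Let $\Phi_i$ be the flow of a vector field $f_i$ which is bounded by $B$ and $L$-Lipschitz. By Gronwall's lemma, Assumption \ref{Hflow} holds for every scheme which starts from $\nu$, is $B$-Lipschitz in $t$ and has defect $|\partial_t\ov\Phi_i-f_i(\ov\Phi_i)|\le\eta$. The Euler polygon with step $h$ has defect at most $LBh$. We use it in two ways. In both, the time grid restarts at each jump, as in \cite{LTT}.

\medskip\noindent\textbf{Scheme 1.} The clock equation with rates $\ov a$ is solved exactly. By Proposition \ref{exact}, $(\ov x_t)$ satisfies \eqref{law} with $\ov\Phi$ in place of $\Phi$. It therefore has \emph{the same law as the thinning scheme of} \cite{LTT}. Here $\eta=LBh$. With another solver, of defect $O(h^p)$, the same construction gives $\eta=O(h^p)$.

\medskip\noindent\textbf{Scheme 2.} The clocks are discretised as well:
\[
\ov Z(t)=\ov Z(kh)+(t-kh)\,V(\ov a(kh),\ov Z(kh)),\qquad kh\le t\le(k+1)h .
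\]
This scheme is fully explicit, since $\ov S$ solves a linear equation. Its expected cost on $[0,T]$ is $O(1/h)$. On each step $\|\ov Z(t)-\ov Z(kh)\|\le Ah\,\rho(\ov Z(kh))$. If $Ah\le1/2$, it follows that $\rho(\ov Z(kh))\le2\rho(\ov Z(t))$. By \eqref{Vb}, condition \eqref{defect} then holds with constant $(KL_qB+2A^2)h$. So again $\eta=O(h)$.

\section{Strong error estimates}\label{sec3}

We state the two estimates first and prove them in Sections \ref{pmain} and \ref{pcomp}. Set
\[
C_0=\frac{2(1+KL_q)}{a_*},\qquad \kappa_0=4A+2L+5,\qquad \kappa=\kappa_0+BC_0 .
\]

\begin{theorem}\label{main}
Let Assumptions \ref{Hlip}, \ref{Hpos} and \ref{Hflow} hold. Almost surely, for every $T>0$ and every $\eta$-approximation, the following is true with $\zeta=C_0\eta e^{\kappa T}$.
\begin{enumerate}
\item[(i)] $\displaystyle\sup_{t\le T}|\ov\nu(t)-\nu(t)|\le(1+2BT)\,\zeta$.
\item[(ii)] Suppose that $\zeta\le1$. If $T_n\le T$, then $\ov\theta_n=\theta_n$ and $|\ov T_n-T_n|\le\zeta T_n$. If $T_n>T$, then $\ov T_n\ge(1-\zeta)T$.
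\end{enumerate}
\end{theorem}

\noindent
For Schemes 1 and 2, (i) gives \eqref{new} after enlarging $\kappa$. Next let $F:E\to\R$ be bounded and $L_F$-Lipschitz in $\nu$, uniformly in $\theta$. Put $\mathcal SF(i,\nu)=\sum_jq_{ij}(\nu)(F(j,\nu)-F(i,\nu))$ and
\begin{equation}\label{Fhat}
\widehat F(x)=F(x_0)+\sum_{n\ge0}\Big[F\big(\theta_n,\nu(T_{n+1}\wedge T)\big)-F\big(\theta_n,\nu(T_n\wedge T)\big)\Big]+\int_0^T\mathcal SF(x_t)\,dt .
\end{equation}

\begin{theorem}\label{comp}
Under the assumptions of Theorem \ref{main}, $\E[\widehat F(x)]=\E[F(x_T)]$. Moreover there is a deterministic constant $C$, independent of $\eta$, such that almost surely
\[
|\widehat F(\ov x)-\widehat F(x)|\le C(1+N_{2T})\,\eta .
\]
In particular $\E[|\widehat F(\ov x)-\widehat F(x)|^r]=O(\eta^r)$ for every $r\ge1$.
\end{theorem}

\subsection{Preliminary lemma}

The following lemma is deterministic. Its constants do not depend on the starting point, because the perturbation and the exit speed are both proportional to $\rho_0$.

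\begin{lemma}\label{stab}
Let $Z$ solve \eqref{clock} with $Z(0)\in\mathcal O$, and let $u$ be finite with $0<u\le S$. Let $\ov Z$ be locally Lipschitz with $\ov Z(0)=Z(0)$ and
\[
\|\dot{\ov Z}-V(a(t),\ov Z)\|\le\delta\,\rho(\ov Z)\qquad\text{a.e. on }[0,2u].
\]
Assume that $\gamma:=2a_*^{-1}\delta e^{(4A+3)u}\le1$. Then $\ov S\ge(1-\gamma)u$. If $u=S$, then also $\ov S\le(1+\gamma)S$ and $\ov J=J$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{stab}]
Let $D=\|Z-\ov Z\|$. We have $\delta\le1$ and $\rho(\ov Z)\le\rho(Z)+D$. By \eqref{Vb} and Lemma \ref{geom}(a),
\[
D(t)\le\int_0^t\big((A+1)D(s)+\delta\rho_0e^{As}\big)ds,\qquad\text{hence}\qquad D(t)\le\delta\rho_0\,t\,e^{(A+1)t}
\]
for $t\le 2u$. With $b=a_*\rho_0e^{-2Au}$ this gives
\begin{equation}\label{D}
D\le\gamma b\,ue^{-u}\qquad\text{on }[0,2u].
\end{equation}

On $[0,u]$ we have $m\ge0$, and Lemma \ref{geom}(b) gives $\frac d{dt}(e^{-At}m)\le-b$. Integrating from $t$ to $u$ yields $m(t)\ge b(u-t)$. By \eqref{D}, $\ov Z(t)\in\mathcal O$ for $t<(1-\gamma)u$.

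Now let $u=S$. On $[S,2S]$ we have $m\le0$, so $\dot m\le-b$. Therefore $m((1+\gamma)S)\le-\gamma bS$, and \eqref{D} gives $\ov S\le(1+\gamma)S\le2S$. Finally $\gamma a_*Se^{-S}<1$, so \eqref{D} also gives $D<\rho_0e^{-2AS}$ on $[0,2S]$. By Lemma \ref{geom}(c), no $\ov Z_l$ with $l\ne J$ vanishes on this interval. Hence $\ov J=J$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pmain}

We work on the event where all the $T_n$ are finite and $N^*_t<\infty$ for all $t$. It has probability one and does not depend on the approximation. Both $\nu$ and $\ov\nu$ are $B$-Lipschitz and start from $\nu_0$, so (i) is trivial if $\zeta>1$. Assume that $\zeta\le1$ and set $d_n=|\ov\nu_n-\nu_n|+\eta$.

\medskip\noindent\textit{Step 1: one inter-jump interval.}
Suppose that $\ov\theta_n=\theta_n=i$. By Assumption \ref{Hflow},
\begin{equation}\label{flowerr}
|\Phi_i(t,\nu_n)-\ov\Phi_i(t,\ov\nu_n)|+\eta\le e^{(L+1)t}d_n .
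\end{equation}
Using \eqref{defect}, \eqref{Vb} and the linearity of $V$ in $a$, we get
\[
\|\dot{\ov Z}-V(a(t),\ov Z)\|\le\big(\eta+K|\ov a(t)-a(t)|_1\big)\rho(\ov Z)\le(1+KL_q)e^{(L+1)t}d_n\,\rho(\ov Z).
\]
Hence for $0<u\le S_{n+1}$, Lemma \ref{stab} applies with
\begin{equation}\label{gam}
\gamma=C_0e^{\kappa_0u}d_n,
\end{equation}
provided that this number is at most $1$.

\medskip\noindent\textit{Step 2: induction on the jumps.}
We claim that whenever $T_n\le T$,
\begin{equation}\label{ind}
\ov\theta_n=\theta_n,\qquad |\ov T_n-T_n|\le\zeta T_n,\qquad d_n\le\eta e^{\kappa T_n}.
\end{equation}
This is clear for $n=0$. Assume it for $n$, and suppose that $T_{n+1}\le T$. Take $u=S=S_{n+1}$ in Step 1. Then $\gamma\le C_0\eta e^{\kappa T_{n+1}}\le\zeta\le1$. Lemma \ref{stab} gives $\ov\theta_{n+1}=\theta_{n+1}$ and $|\ov S_{n+1}-S|\le\gamma S\le\zeta S$, which proves the first two assertions for $n+1$. By \eqref{flowerr} and \eqref{gam},
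\[
d_{n+1}\le e^{(L+1)S}d_n+B\gamma S\le e^{\kappa_0S}(1+BC_0S)\,d_n\le e^{\kappa S}d_n .
\]
This proves the third. Note that nothing is lost at the jump itself, which is why the number of jumps does not appear.

\medskip\noindent\textit{Step 3: comparison at a fixed time.}
Let $t\le T$. Choose $n$ with $T_n\le t<T_{n+1}$ and put $u=t-T_n$, $i=\theta_n$. By \eqref{ind} the number \eqref{gam} is at most $\zeta$, so $\ov S_{n+1}\ge(1-\zeta)u$; this is trivial if $u=0$. Thus
\[
t':=\ov T_n+(1-\zeta)u\in[\ov T_n,\ov T_{n+1}],\qquad |t'-t|\le\zeta t .
\]
For $t=T$ we obtain $\ov T_{n+1}\ge(1-\zeta)T$, which completes (ii). Since $\ov\nu(t')=\ov\Phi_i((1-\zeta)u,\ov\nu_n)$,
\[
|\ov\nu(t)-\nu(t)|\le B|t-t'|+B\zeta u+|\ov\Phi_i(u,\ov\nu_n)-\Phi_i(u,\nu_n)|\le2BT\zeta+\eta e^{\kappa T}.
\]
As $C_0\ge1$, this proves (i). \qed

\subsection{Proof of Theorem \ref{comp}}\label{pcomp}

The difference
\[
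F(x_T)-\widehat F(x)=\sum_{n=1}^{N_T}\big[F(\theta_n,\nu_n)-F(\theta_{n-1},\nu_n)\big]-\int_0^T\mathcal SF(x_t)\,dt
\]
is a compensated sum of bounded jumps with bounded intensity. So it has mean zero.

The function $\mathcal SF$ is bounded and Lipschitz in $\nu$, uniformly in $\theta$, and the sum in \eqref{Fhat} is at most $L_FBT$ in absolute value. Hence $\widehat F(x)$ and $\widehat F(\ov x)$ are bounded by a constant, and we may assume that $\zeta:=C_0\eta e^{2\kappa T}\le1/2$. Apply Theorem \ref{main} with horizon $2T$. For $n\le N_{2T}$ we have $\ov\theta_n=\theta_n$ and $|\ov T_n\wedge T-T_n\wedge T|\le2\zeta T$. For $n>N_{2T}$ we have $\ov T_n\wedge T=T_n\wedge T=T$.

The terms of index $n>N_{2T}$ in \eqref{Fhat} therefore vanish for both processes. By (i), each of the other terms changes by $O(\zeta)$. Moreover $\ov\theta(t)=\theta(t)$ for $t<T$ unless $t$ lies between $T_n\wedge T$ and $\ov T_n\wedge T$ for some $n$. This exceptional set has length at most $2\zeta TN_{2T}$, so the two integrals differ by $O((1+N_{2T})\zeta)$. \qed

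\section{Optimality}\label{sec4}

In this section $(x_t)$ is a PDMP and $(\ov x_t)$ has the law of its Euler thinning scheme. A coupling is any joint realisation of the two processes.

\begin{theorem}\label{iff}
Let $\Theta$ be finite and let Assumption \ref{Hlip} hold. The following are equivalent.
\begin{enumerate}
\item[(1)] Each $q_{ij}$ vanishes either everywhere or nowhere.
\item[(2)] For all bounded Lipschitz vector fields, every initial point and every $T$, there is $C$ with the following property. For all small $h$ there is a coupling under which, almost surely, $\ov\theta_n=\theta_n$ and $|\ov T_n-T_n|\le Ch$ whenever $T_n\le T$.
\end{enumerate}
\end{theorem}

\noindent
The remaining lower bounds all come from one example. Let $d=1$, $\Theta=\{0,1,2\}$ and $x_0=(0,0)$. Let $f_1=0$, and let $f_0=f_2$ be smooth, compactly supported and equal to $2-\nu$ on $[0,2]$. The only nonzero rates are
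\[
q_{01}=g,\qquad q_{02}=\tfrac14-g,\qquad q_{11}=q_{22}=\tfrac14,
\]
where $g:\R\to[0,\frac3{16}]$ is smooth with bounded derivatives. We consider two cases.

\smallskip\noindent\textbf{Case P:} $g\ge\frac1{16}$, and $g'>0$ on $[0,2]$.

\noindent\textbf{Case D:} $g'<0$ on $[0,1)$, and $g=0$ on $[1,\infty)$.

\smallskip\noindent
Both satisfy the hypotheses of \cite[Theorem 3.1]{LTT}, and Case P satisfies Assumption \ref{Hpos}.

We call a coupling \emph{co-adapted} if both processes are adapted to one filtration in which each keeps its own jump intensities. In the example $\lambda$ is constant. The couplings of \cite{LTT,Riedler} then make the two processes jump simultaneously and choose the new states from a common fresh uniform variable, so they are co-adapted. The coupling of Section \ref{constr} is not: the first of two matched jumps announces the second.

\begin{theorem}\label{lower}
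There is $c>0$ such that the following holds for all small $h$.
\begin{enumerate}
\item[(a)] In Case P, for every coupling, $\Pb(|\ov\nu(2)-\nu(2)|\ge ch)\ge1/2$.
\item[(b)] In Case P, for every coupling, $\Pb(\ov\theta(2)\ne\theta(2))\ge ch$. Moreover, if $\ov\theta_1=\theta_1$ almost surely on $\{T_1\le T\}$, then $T\le4\log(1/(ch))$.
\item[(c)] In Case P, for every co-adapted coupling, $\Pb(|\ov\nu(2)-\nu(2)|\ge1/3)\ge ch$.
\item[(d)] In Case D, for every coupling, $\Pb(|\ov\nu(2)-\nu(2)|\ge1/2)\ge ch$.
\end{enumerate}
\end{theorem}

\noindent
By (a) and (b), the order $h$ and the horizon $\log(1/h)$ in Theorem \ref{main} are sharp. Statements (b), (c) and (d) give the three situations, announced in the introduction, in which the left side of \eqref{old} is at least a multiple of $h$. Take $F=\mathbf 1_{\theta=1}$ or $F=\mathbf 1_{\theta=2}$ in the first, and $F=\min(\nu^+,2)$ in the other two.

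\subsection{Proof of Theorem \ref{iff}}

\textit{Step 1: (1) implies (2).}
Let $B$ bound the vector fields. Up to time $2T$ both continuous components stay in the closed ball of centre $\nu_0$ and radius $2BT$. Compose the rates with the projection onto this ball. This does not change the two laws on $[0,2T]$, and by compactness the new rates satisfy Assumption \ref{Hpos}. Apply Theorem \ref{main}(ii) to Scheme 1. All the jumps concerned occur before time $2T$. After that time, continue each process with its own conditional law.

\medskip\noindent\textit{Step 2: (2) implies (1).}
Suppose that $q=q_{ij}$ satisfies $q(y_0)>0=q(y_1)$. Put $\omega=4\lambda^*$, $T=(\log2)/\omega$ and $x_0=(i,y_0)$. Choose $f_i$ smooth, compactly supported and equal to $\omega(2y_1-y_0-\nu)$ on the segment $[y_0,2y_1-y_0]$. The other fields are arbitrary. Before the first jump, $\nu$ follows
\[
\phi(t)=y_0+2(1-e^{-\omega t})(y_1-y_0),\qquad\text{and}\qquad\phi(T)=y_1 .
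\]
Define $v=1-\omega h/2+O(h^2)$ by $e^{-\omega h/v}=1-\omega h$. The Euler polygon $\ov\phi$ is the linear interpolation of $t\mapsto\phi(t/v)$ on the grid. Hence $\ov\phi(t)=\phi(t/v)+O(h^2)$ uniformly in $t$.

Let $\Lambda(s)=\int_0^s\lambda(i,\phi(u))du$ and $M(t)=\Pb(T_1\le t,\theta_1=j)$, and define $\ov M$ in the same way for the scheme. By \eqref{law} and a change of variables,
\[
M(T)=\int_0^Tq(\phi(s))e^{-\Lambda(s)}ds,\qquad
\ov M(vT)=\int_0^Tq(\phi(s))\,ve^{-v\Lambda(s)}ds+O(h^2).
\]
Since $\Lambda(s)\le1/2$ for $s\le T$, the derivative of $v\mapsto ve^{-v\Lambda(s)}$ is at least $e^{-1/2}/2$ on $[0,1]$. As $q(\phi(0))>0$, we obtain $\ov M(vT)\le M(T)-ch$ for some $c>0$ and all small $h$.

Fix any $C>0$. On $[vT,T+Ch]$ we have $|\ov\phi-y_1|=O(h)$, hence $q(\ov\phi)=O(h)$. So $\ov M(T+Ch)=\ov M(vT)+O(h^2)<M(T)$ for small $h$. But (2) implies $M(T)\le\ov M(T+Ch)$. \qed

\subsection{Proof of Theorem \ref{lower}}

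Below, $c>0$ may change from line to line. Before the first jump the continuous components are
\[
\phi(t)=2-2e^{-t},\qquad \ov\phi(t)=2-2(1-h)^k(1-t+kh),\quad k=\lfloor t/h\rfloor .
\]
Using $1-h\le e^{-h-h^2/2}$ and $1-s\le e^{-s}$, we find for small $h$ that
\begin{equation}\label{gap}
\phi\le\ov\phi<2\ \text{ on }\R_+,\qquad ch\le\ov\phi-\phi=O(h)\ \text{ on }[\tfrac14,2].
\end{equation}
We always have $\nu(2)\le\phi(2)$. With probability $e^{-1/2}$ the scheme does not jump before time $2$, and then $\ov\nu(2)=\ov\phi(2)$. This proves (a).

By \eqref{law}, for $2\le t\le\infty$,
\[
\Pb(\ov T_1\le t,\ov\theta_1=1)-\Pb(T_1\le t,\theta_1=1)=\int_0^t\big(g(\ov\phi(s))-g(\phi(s))\big)e^{-s/4}ds .
\]
In both cases $g$ is monotone on $[0,2]$, and $g'$ does not vanish near $\phi([\frac14,\frac12])\subset(0,1)$. By \eqref{gap} the integral is at least $ch$ in absolute value. Taking $t=2$, we see that under any coupling
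\begin{equation}\label{one}
\Pb\big(\text{exactly one of $\theta(2)$ and $\ov\theta(2)$ equals }1\big)\ge ch .
\end{equation}
Taking $t=\infty$ gives $\Pb(\ov\theta_1\ne\theta_1)\ge ch$. Since $\Pb(T_1>T)=e^{-T/4}$, (b) follows. If $(x_t)$ and $(\ov x_t)$ are in the situation \eqref{one}, then $F=\mathbf 1_{\theta=1}$ takes different values at $x_2$ and $\ov x_2$.

In Case D a jump to state $1$ can only occur while the continuous component is below $1$, and this component is frozen afterwards. Without such a jump it is at least $\phi(2)>3/2$ at time $2$. This holds for the scheme too, because an Euler step of length $s$ multiplies $2-\ov\nu$ by $1-s\le e^{-s}$. So (d) follows from \eqref{one}.

It remains to prove (c). The counting processes $I_t=\mathbf 1_{\theta(t)=1}$ and $\ov I_t=\mathbf 1_{\ov\theta(t)=1}$ have intensities $g(\phi(t))\mathbf 1_{t\le T_1}$ and $g(\ov\phi(t))\mathbf 1_{t\le\ov T_1}$ in the common filtration $(\mathcal F_t)$. Let $\tau=T_1\wedge\ov T_1\wedge1$. We have $\Pb(\tau=1)\ge1/2$, so optional stopping and \eqref{gap} give
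\[
\E[\ov I_\tau-I_\tau]=\E\int_0^\tau\big(g(\ov\phi(t))-g(\phi(t))\big)dt\ge ch .
\]
Hence the event $G=\{\ov I_\tau=1,I_\tau=0\}\in\mathcal F_\tau$ has probability at least $ch$. Since $g\le1/4$, we have $\E[\mathbf 1_G(I_2-I_\tau)]\le\Pb(G)/2$. So $G\cap\{I_2=0\}$ has probability at least $ch/2$. On this event $\nu(2)=\phi(2)$ and $\ov\nu(2)\le\ov\phi(1)$. Finally $\phi(2)-\ov\phi(1)\to2(e^{-1}-e^{-2})>1/3$ as $h\to0$. \qed

\section{Applications}\label{sec5}

\subsection{Multilevel Monte Carlo estimators}

Consider a PDMP with uniformly bounded and Lipschitz vector fields, under Assumptions \ref{Hlip} and \ref{Hpos}. Let $X$ be one of the following.
\begin{itemize}
\item $X=\Psi((\nu(t))_{t\le T})$, where $\Psi$ is Lipschitz for the supremum norm and can be evaluated on a polygon at a cost proportional to its number of vertices. An example in dimension one is $\max_{t\le T}\nu(t)$.
\item $X=\widehat F(x)$, whose mean is $\E[F(x_T)]$.
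\end{itemize}
Let $X_h$ be the same functional of Scheme 2. In \eqref{Fhat} we replace the integral by its left Riemann sum on the grid of the scheme, which changes it by $O(h)$. All the $X_h$ are computed from the same sequence $(\xi_n)$. We use the randomised multilevel estimator of Rhee and Glynn \cite{RG}.

\begin{cor}
Let $h_l=2^{-l}h_0$ with $h_0$ small enough. Set $\Delta_0=X_{h_0}$ and $\Delta_l=X_{h_l}-X_{h_{l-1}}$ for $l\ge1$. Let $\ell$ be independent of $(\xi_n)$, with $\Pb(\ell=l)=p_l$ proportional to $2^{-3l/2}$. Then $Y=\Delta_\ell/p_\ell$ has mean $\E[X]$, finite variance and finite expected cost. Averaging independent copies of $Y$ gives a root mean square error $\epsilon$ at expected cost $O(\epsilon^{-2})$.
\end{cor}

\begin{proof}
Theorems \ref{main} and \ref{comp} give $\E[|X_h-X|^2]=O(h^2)$, so $\E[\Delta_l^2]=O(4^{-l})$. Hence $\E[Y]=\sum_l\E[\Delta_l]=\E[X]$ and $\E[Y^2]=\sum_l\E[\Delta_l^2]/p_l<\infty$. The expected cost is $O(\sum_lp_l2^l)$, which is finite.
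\end{proof}

\subsection{The stochastic Morris--Lecar model}

In the model of \cite[Section 5.1]{LTT}, $\nu\in\R$ is the membrane potential and $\theta\in\{0,\dots,N\}$ counts the open gates. The characteristics have the form
\begin{equation}\label{ML}
f_\theta(\nu)=f^0(\nu)+\frac\theta Nf^1(\nu),\qquad q_{\theta,\theta+1}=(N-\theta)\alpha(\nu),\qquad q_{\theta,\theta-1}=\theta\beta(\nu),
\end{equation}
with smooth coefficients and $\alpha,\beta>0$. For the parameters used there, all the fields point inwards at both ends of $[-84,120]$. This interval is thus invariant for the process, and for the Euler scheme when $h$ is small. Starting inside it, we may modify the coefficients outside and assume that
\begin{equation}\label{MLh}
f^0,f^1,\alpha,\beta\ \text{ are bounded and Lipschitz},\qquad\inf\alpha>0,\qquad\inf\beta>0 .
\end{equation}
Theorem \ref{main} applies with $K=2$. Inside $\mathcal O$ the clock equation is then linear:
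\[
\dot Z_1=-\dot Z_2=a_2Z_1-a_1Z_2 .
\]
However, $\kappa$ grows with $N$. To avoid this we use the random time change representation, which is applied to such models in \cite{AET}. We take one Poisson process for each gate. A single gate has only one possible transition at any time, so no interaction between clocks is needed.

\begin{proposition}
Assume \eqref{ML} and \eqref{MLh}. There is a constant $C$, independent of $N$, $h$ and $T$, and a coupling of the PDMP with its Euler thinning schemes, such that almost surely
\[
\sup_{t\le T}|\ov\nu(t)-\nu(t)|\le e^{CT}h\qquad\text{for all }T\text{ and }h.
\]
\end{proposition}

\begin{proof}
Let $\Gamma_1,\dots,\Gamma_N$ take values in $\{0,1\}$ and switch at the points of independent unit Poisson processes, with $\sum_l\Gamma_l(0)=\theta_0$. Define, from one jump to the next,
\[
\chi_l(t)=\Gamma_l(u_l(t)),\qquad \dot u_l=(1-\chi_l)\alpha(\nu)+\chi_l\beta(\nu),\qquad u_l(0)=0,\qquad \theta=\sum_l\chi_l,
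\]
where $\dot\nu=f_\theta(\nu)$. Gate $l$ opens at rate $\alpha(\nu)$ and closes at rate $\beta(\nu)$, so $(\theta,\nu)$ is the PDMP \eqref{ML}. Define $\ov\chi_l,\ov u_l,\ov\theta,\ov\nu$ from the same $\Gamma_l$, using the Euler polygon restarted at each jump. This process has the law of the thinning scheme, and $\dot{\ov\nu}=f_{\ov\theta}(\ov\nu)+O(h)$. Here and below, the implied constants depend only on the bounds in \eqref{MLh}.

Set
\[
D_l(t)=\int_0^t(\chi_l-\ov\chi_l)\,ds,\qquad W=\max_l|D_l|+|\nu-\ov\nu|+h,\qquad R(t)=\int_0^tW\,ds .
\]
If $w$ is bounded and Lipschitz, then $s\mapsto w(\nu(s))$ is Lipschitz. An integration by parts gives
\begin{equation}\label{ibp}
\int_0^t\big(\chi_l\,w(\nu)-\ov\chi_l\,w(\ov\nu)\big)ds=w(\nu(t))D_l(t)+O(R(t)).
\end{equation}
The changes of variables $u=u_l(s)$ and $u=\ov u_l(s)$, together with \eqref{ibp} for $w=\beta$ and $w=\alpha$, yield
\[
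\int_{\ov u_l(t)}^{u_l(t)}\Gamma_l\,du=\beta(\nu(t))D_l(t)+O(R(t)),\qquad
\int_{\ov u_l(t)}^{u_l(t)}(1-\Gamma_l)\,du=-\alpha(\nu(t))D_l(t)+O(R(t)).
\]
The two left sides are both nonnegative or both nonpositive. Since $\alpha$ and $\beta$ are bounded below, this forces $D_l(t)=O(R(t))$.

Finally, averaging \eqref{ibp} over $l$ with $w=f^1$ gives
\[
\nu(t)-\ov\nu(t)=f^1(\nu(t))\,\frac1N\sum_lD_l(t)+O(R(t))=O(R(t)).
\]
Hence $W(t)\le h+C\int_0^tW\,ds$, and Gronwall's lemma gives $W(t)\le he^{Ct}$.
\end{proof}

\end{document}
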